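\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\vph}{\varphi}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}

\begin{document}

\baselineskip=17pt

\begin{center}
{\Large\bf Extremal functions for generalized Lelong numbers\\[3pt]
and symmetries of the weight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of Rashkovskii's theorems on the best upper bound for
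plurisubharmonic functions with a prescribed generalized Lelong number: the
explicit formula for almost homogeneous weights, and the regularity theorem for
(asymptotically) analytic ones. Changes of variable that preserve the
singularity of the weight take the place of integral representations,
valuations, and resolution of singularities.
\end{abstract}

\section{Introduction}\label{sec:intro}

An ideal $\cJ$ in the ring $\cO_0$ of holomorphic germs at $0\in\C^n$ lies in
the $p$-th power of the maximal ideal $\m$ as soon as the mixed multiplicity
$e_{n-1}(\cJ,\m)$ reaches $p$. When $\m$ is replaced by another $\m$-primary
ideal $\cI$, a lower bound for the multiplicity still forces the elements of
$\cJ$ to be small, but it is less clear how small. If $f$ and $F$ are tuples of
generators of $\cJ$ and $\cI$, then $e_{n-1}(\cJ,\cI)$ is Demailly's
generalized Lelong number $\nu(\log|f|,\log|F|)$. So this is an instance of the
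following problem, posed by Rashkovskii \cite{R}: {\sl for a weight $\vph$,
find the upper envelope $d_{\vph,\Omega}$ of the negative plurisubharmonic
functions $u$ on a domain $\Omega\ni0$ such that
$\nu(u,\vph)\ge\nu(\vph,\vph)$.} (The precise definition, which allows for
finite maxima, is recalled in Section~\ref{sec:extr}.)

The main theorem of \cite{R} solves the problem for almost homogeneous weights.
It identifies $d_{\vph,\Omega}$ with the Green--Zahariuta function for the
singularity
\begin{equation}\label{eq:phia}
\phi_a(z)=\max_k\,a_k^{-1}\log|z_k|,
\end{equation}
where $a_k=\nu(\log|z_k|,\vph)/\nu(\vph,\vph)$; see \cite[Thm.~5]{R}. The proof
there starts from a representation of $\nu(u,\vph)$ as an integral of
directional Lelong numbers. That representation is established in \cite{R4} by
means of the Lelong--Jensen--Demailly formula and a computation of swept out
measures through the real Monge--Amp\`ere operator.

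We show that none of this machinery is needed. Averaging $u$ over the rotations
of the coordinates does not change $\nu(u,\vph)$ and produces a convex function
of the variables $\log|z_k|$. A supporting hyperplane of this function is a
minorant of the form $\sum b_k\log|z_k|+C$, whose generalized Lelong number is
known by linearity. The resulting inequality $\sum a_kb_k\ge1$ gives the
theorem.

\medskip

The second result of \cite{R} on $d_{\vph,\Omega}$ concerns its regularity. The
function is continuous and asymptotically analytic when $\vph$ is
asymptotically analytic, and it is tame when $\vph$ has analytic singularity
\cite[Thm.~7]{R}. The argument in \cite{R} uses a log resolution, the valuative
formula for $\nu(u,\vph)$ due to Boucksom, Favre and Jonsson \cite{BFaJ}, and
the existence, continuity and tameness of weights representing divisorial
valuations \cite{R7}, \cite{BFaJ}.

Here, too, a symmetry is enough. An analytic singularity is preserved by all
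mappings that are tangent to the identity to a sufficiently high order $N$, and
an explicit mapping of this kind takes a point $z$ to any prescribed point
within distance $\delta|z|^N$. This bounds $d_{\vph,\Omega}$ on the ball of that
radius by its value at the center, up to a small error. Continuity is then
immediate, and tameness follows from the mean value inequality.

\medskip

Both theorems are proved as they are stated in \cite{R}, and no result of that
paper is used. (Its criteria for flatness of weights are a separate subject and
are not treated here.) Several of our ingredients are known. The invariance of
$\nu(u,\vph)$ under averaging appears in the proof of \cite[Thm.~1]{R4}, and the
passage from mean values to maxima is due to Kiselman \cite{Kis}. Convexity is
exploited in \cite{R} as well, for the indicator of $u$ under the integral sign.
The idea of proving continuity of an envelope by displacing its members goes
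back to Walsh \cite{W}, and displacements that fix the poles were applied to
Green functions by B\l ocki \cite{B}. Our deduction of tameness is modeled on
\cite[Lemma~5.10]{BFaJ}. The easy inclusion in Theorem~\ref{theo:hom} and the
step from analytic to asymptotically analytic weights are as in \cite{R}.

\medskip

Section~\ref{sec:pre} lists the standard facts that we use, and
Section~\ref{sec:extr} recalls the extremal function. The explicit formula is
proved in Section~\ref{sec:hom} and the regularity theorem in
Section~\ref{sec:an}; the two proofs are independent of each other.

\section{Preliminaries}\label{sec:pre}

All singularities are placed at the origin, and relations containing $O(1)$ are
meant to hold near it. We write $PSH_0$ for the plurisubharmonic germs
$u\not\equiv-\infty$ at $0$, $PSH^-(\Omega)$ for the nonpositive
plurisubharmonic functions on $\Omega$, $\D^n$ for the unit polydisk, and
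$\R^n_+$, $\R^n_-$ for the open positive and negative orthants.

\subsection{Generalized Lelong numbers}

A {\it weight} is a germ $\vph\in PSH_0$ such that $e^\vph$ is continuous and
vanishes only at $0$. The {\it generalized Lelong number} of $u\in PSH_0$ is
$$\nu(u,\vph)=dd^cu\wedge(dd^c\vph)^{n-1}(\{0\}),$$
where $d^c$ is normalized so that $\nu(u,\log|z|)$ is the classical Lelong
number $\nu_u$; see \cite{D}. It is additive and positively homogeneous in $u$,
homogeneous of degree $n-1$ in $\vph$, and independent of the choice of
coordinates.

Let $\chi$ be a radial test function equal to $1$ near $0$, and let
$\chi_\epsilon(z)=\chi(z/\epsilon)$. Testing the above measure on
$\chi_\epsilon$ and integrating by parts, we can rewrite the definition as
\begin{equation}\label{eq:def}
\nu(u,\vph)=\lim_{\epsilon\to0}\int u\,dd^c\chi_\epsilon\wedge(dd^c\vph)^{n-1}.
\end{equation}
These integrals converge absolutely by the Chern--Levine--Nirenberg inequality,
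because $\vph$ is bounded near the support of $dd^c\chi_\epsilon$.

The only other property we need is monotonicity, that is, Demailly's comparison
theorems \cite[Thms.~5.1 and 5.9]{D}:
\begin{equation}\label{eq:comp}
u\le v+O(1),\quad \vph\le\psi+O(1)\quad\Longrightarrow\quad
\nu(u,\vph)\ge\nu(v,\psi).
\end{equation}

Each weight $\vph$ considered below satisfies
\begin{equation}\label{eq:log}
A\log|z|\le\vph(z)\le A^{-1}\log|z|\quad\mbox{near }0
\end{equation}
for some $A\ge1$. By (\ref{eq:comp}), the mass $\tau_\vph=\nu(\vph,\vph)$ is
then positive, and the {\it normalized} number
$\tnu(u,\vph)=\tau_\vph^{-1}\nu(u,\vph)$ is comparable to $\nu_u$: there are
$\alpha,\beta>0$, depending only on $\vph$, such that
\begin{equation}\label{eq:ab}
\alpha\,\tnu(u,\vph)\le\nu_u\le\beta\,\tnu(u,\vph),\quad u\in PSH_0.
\end{equation}
It also follows from (\ref{eq:comp}) that two weights whose ratio tends to $1$
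at the origin have the same normalized numbers.

\subsection{Classes of weights}

A weight $\vph$ is {\it almost homogeneous} \cite{R4} if $\vph/\Phi\to1$ at
$0$, where $\Phi$ is the indicator of $\vph$. All that matters for us is that
$\Phi$ is a weight, defined in $\D^n$, with
$$\Phi(|z_1|^c,\ldots,|z_n|^c)=c\,\Phi(z),\quad c>0.$$
Such a function depends only on the moduli $|z_k|$ and is nondecreasing in each
of them. On the coordinate axes and on the diagonal it is a positive multiple of
$\max_k\log|z_k|$, which gives (\ref{eq:log}).

A weight has {\it analytic singularity} if it equals $c\log|F|+O(1)$, where
$c>0$ and $F$ is a holomorphic mapping with an isolated zero at $0$. A weight
$\psi$ is {\it asymptotically analytic} if for each $q>1$ one can find a weight
$\vph$ with analytic singularity such that
\begin{equation}\label{eq:aa}
q\,\vph+O(1)\le\psi\le\vph+O(1).
\end{equation}
For both classes, (\ref{eq:log}) follows from the Nullstellensatz.

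Finally, a weight $\psi$ is {\it tame} \cite{BFaJ} if there is $C>0$ such that,
for all $t>C$ and $f\in\cO_0$,
$$|f|e^{-t\psi}\in L^2\mbox{ near }0\quad\Longrightarrow\quad
\log|f|\le(t-C)\psi+O(1).$$
Tame weights are asymptotically analytic. Indeed, Demailly's approximation
theorem \cite[Prop.~3.1]{D2} provides, for every positive integer $t$, a
holomorphic mapping $F$ with $|F|e^{-t\psi}\in L^2$ near $0$ and
$t\psi\le\log|F|+O(1)$. For large $t$, tameness then gives (\ref{eq:aa}) with
$\vph=t^{-1}\log|F|$ and $q=t/(t-C)$.

\subsection{Directional weights and Green functions}

Let $a\in\R^n_+$ and let $\phi_a$ be given by (\ref{eq:phia}). For
$u\in PSH^-(\D^n)$ and $t\in\R^n_-$, denote by $\lambda_u(t)$ the mean value of
$u$ over the torus $\{|z_k|=e^{t_k},\ 1\le k\le n\}$. The function $\lambda_u$
is finite, convex, and nondecreasing in each variable. We include a proof of the
following fact, which is due to Kiselman \cite{Kis}.

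\begin{lemma}\label{lem:kis}
If $u\in PSH^-(\D^n)$ and $\lambda_u(ra)\le r$ for all $r<0$, then $u\le\phi_a$
in $\D^n$.
\end{lemma}

\begin{proof}
Let $M(r)$, $r<0$, be the maximum of $u$ on the polydisk $P_r=\{\phi_a\le r\}$.
For $s>0$, the Poisson kernel of $P_{-s^2}$ at any point of $P_{-s^2-s}$ is at
least $c_s=\prod_k(1-e^{-sa_k})/(1+e^{-sa_k})$. Since $u\le0$, this gives
$M(-s^2-s)\le c_s\lambda_u(-s^2a)\le-c_ss^2$. As $M$ is convex and nonpositive,
$$M(r)\le\frac{|r|}{s^2+s}\,M(-s^2-s)\le\frac{c_s\,s}{s+1}\,r
\quad\mbox{when } s^2+s>|r|.$$
Letting $s\to\infty$, we obtain $M(r)\le r$.
\end{proof}

From now on, $\Omega$ is a bounded hyperconvex domain containing $0$. Its
{\it Green--Zahariuta function} for the singularity $\phi_a$ is
\begin{equation}\label{eq:green}
G_a=\sup\{u\in PSH^-(\Omega):\ u\le\phi_a+O(1)\}.
\end{equation}
It is plurisubharmonic, finite and negative outside $0$, equals $\phi_a+O(1)$,
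and tends to $0$ at $\partial\Omega$; see \cite{Za}. For $a=(1,\ldots,1)$ it is
the usual pluricomplex Green function, which we denote by $g$; thus
$g=\log|z|+O(1)$.

\section{The extremal function}\label{sec:extr}

\begin{definition}[\cite{R}]
The class $\N_\vph$ consists of all $u\in PSH^-(\Omega)$ such that
$u\le\max_ju_j$ near $0$ for finitely many germs $u_j\in PSH_0$ with
$\tnu(u_j,\vph)\ge1$. The {\it extremal function} $d_{\vph,\Omega}$ is the
upper semicontinuous regularization of
$$h_\vph=\sup\{u:\ u\in\N_\vph\}.$$
\end{definition}

By (\ref{eq:ab}), the germs $u_j$ satisfy $u_j\le\alpha\log|z|+O(1)$. In
particular, they are negative near $0$, as required in \cite{R}, and every
$u\in\N_\vph$ satisfies $u\le\alpha g$. The other inequality in (\ref{eq:ab})
shows that $\tnu(\beta g,\vph)\ge1$. Hence
\begin{equation}\label{eq:rough}
\beta g\le h_\vph\le d_{\vph,\Omega}\le\alpha g\quad\mbox{in }\Omega.
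\end{equation}

\section{The almost homogeneous case}\label{sec:hom}

Let $\vph$ be an almost homogeneous weight. By (\ref{eq:ab}), the numbers
\begin{equation}\label{eq:a}
a_k=\tnu(\log|z_k|,\vph),\quad 1\le k\le n,
\end{equation}
are positive.

\begin{theorem}[{\cite[Thm.~5]{R}}]\label{theo:hom}
For every almost homogeneous weight $\vph$ and every bounded hyperconvex domain
$\Omega\ni0$, one has $d_{\vph,\Omega}=G_a$, where $a$ is given by
{\rm(\ref{eq:a})}.
\end{theorem}

\begin{proof}
We may replace $\vph$ by its indicator, and so assume that it is invariant under
the rotations $z\mapsto(e^{i\theta_1}z_1,\ldots,e^{i\theta_n}z_n)$. We claim
that, for $u\in PSH_0$,
\begin{equation}\label{eq:key}
\tnu(u,\vph)\ge1\quad\Longrightarrow\quad u\le\phi_a+O(1).
\end{equation}

Choose $\rho>0$ such that $w(z)=u(\rho z)$ belongs to $PSH^-(\D^n)$. The average
of $u$ over the rotations is a plurisubharmonic function $\bar u$, and outside
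the coordinate hyperplanes
$$\bar u(z)=\lambda_w(\log|z_1/\rho|,\ldots,\log|z_n/\rho|).$$
The measures $dd^c\chi_\epsilon\wedge(dd^c\vph)^{n-1}$ in (\ref{eq:def}) are
rotation invariant, so $\tnu(\bar u,\vph)=\tnu(u,\vph)$ by Fubini's theorem.

Fix $r<0$ and take a supporting hyperplane of the convex function $\lambda_w$ at
the point $ra$:
\begin{equation}\label{eq:supp}
\lambda_w(t)\ge\lambda_w(ra)+\langle b,t-ra\rangle,\quad t\in\R^n_-.
\end{equation}
Here $b_k\ge0$ because $\lambda_w$ is nondecreasing. By (\ref{eq:supp}),
$\bar u\ge\sum_kb_k\log|z_k|+O(1)$ outside the coordinate hyperplanes, and hence
on them as well, both functions being plurisubharmonic. Now (\ref{eq:comp}) and
(\ref{eq:a}) give
$$1\le\tnu(\bar u,\vph)\le\sum_kb_k\,\tnu(\log|z_k|,\vph)=\langle b,a\rangle.$$
Let $t\to0$ in (\ref{eq:supp}). Since $\lambda_w\le0$, we get
$\lambda_w(ra)\le r\langle b,a\rangle\le r$. By Lemma~\ref{lem:kis},
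$w\le\phi_a$, which proves (\ref{eq:key}).

By (\ref{eq:key}), every $u\in\N_\vph$ satisfies $u\le\phi_a+O(1)$. Conversely,
every $u\in PSH^-(\Omega)$ with $u\le\phi_a+C$ near $0$ belongs to $\N_\vph$,
because $\phi_a+C$ is the maximum of the functions $a_k^{-1}\log|z_k|+C$, whose
normalized numbers equal $1$. So $\N_\vph$ is exactly the class in
(\ref{eq:green}), and $d_{\vph,\Omega}=h_\vph=G_a$.
\end{proof}

This answers the question on ideals in the monomial case. Let $\cI$ be an
$\m$-primary ideal generated by monomials $F_j$, let $\vph=\max_j\log|F_j|$,
and put $\mu_k=\nu(\log|z_k|,\vph)$.

\begin{corollary}
If $e_{n-1}(\cJ,\cI)\ge p>0$, then $\cJ$ lies in the ideal generated by the
monomials $z^m$ with $\langle m,\mu\rangle\ge p$.
\end{corollary}

\begin{proof}
For a nonzero $f\in\cJ$ we have $\nu(\log|f|,\vph)\ge p$ by (\ref{eq:comp}), so
$\log|f|\le p\,\phi_\mu+O(1)$ by (\ref{eq:key}). Cauchy's inequalities on the
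polydisks $\{\phi_\mu\le r\}$, $r\to-\infty$, show that the Taylor series of $f$
has no terms $z^m$ with $\langle m,\mu\rangle<p$.
\end{proof}

{\it Remark.} In the arXiv version of \cite[Thm.~6]{R}, only pure powers of the
coordinates are listed as generators. The example $\cI=\m$, $\cJ=\m^2$, $p=2$
shows that the mixed monomials must be included.

\section{The (asymptotically) analytic case}\label{sec:an}

Let $\vph=c\log|F|+O(1)$ be a weight with analytic singularity, and fix an
integer $N\ge2$ such that $|\zeta|^{N-1}=O(|F(\zeta)|)$ as $\zeta\to0$. Any
holomorphic mapping $T(\zeta)=\zeta+O(|\zeta|^N)$ is biholomorphic near $0$ and
satisfies $F\circ T-F=O(|\zeta|^N)=o(|F|)$. Thus $\vph\circ T=\vph+O(1)$ and, by
(\ref{eq:comp}),
\begin{equation}\label{eq:inv}
\nu(u\circ T,\vph)=\nu(u\circ T,\vph\circ T)=\nu(u,\vph),\quad u\in PSH_0.
\end{equation}
These mappings now play the role of the rotations.

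\begin{proposition}\label{prop:osc}
For every $\epsilon>0$ there is $\delta>0$ such that
$$h_\vph(y)\le h_\vph(z)+\epsilon\quad
\mbox{whenever } y,z\in\Omega,\ |y-z|\le\delta|z|^N.$$
\end{proposition}

\begin{proof}
Take a compact set $K\subset\Omega$ outside which $\beta g>-\epsilon$; it
contains $0$. Choose $\delta>0$ with
$\delta|\zeta|^N<{\rm dist}(K,\partial\Omega)$ for all $\zeta\in K$. Given $y$
and $z$ as in the statement, we may assume $z\ne0$ and set
$$T(\zeta)=\zeta+\Big(|z|^{-2}\sum_k\zeta_k\bar z_k\Big)^N(y-z).$$
Then $T(z)=y$ and $|T(\zeta)-\zeta|\le\delta|\zeta|^N$, so the open set
$U=\Omega\cap T^{-1}(\Omega)$ contains $z$ and $K$. For $u\in\N_\vph$, put
$$v=\begin{cases}\max\{u\circ T-\epsilon,\ \beta g\}&\mbox{in }U,\\
\beta g&\mbox{in }\Omega\setminus K.\end{cases}$$
The two expressions agree in $U\setminus K$, where
$u\circ T-\epsilon\le-\epsilon<\beta g$. Hence $v\in PSH^-(\Omega)$. If
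$u\le\max_ju_j$ near $0$ with $\tnu(u_j,\vph)\ge1$, then
$v\le\max\{\max_ju_j\circ T,\,\beta g\}$ near $0$, so $v\in\N_\vph$ by
(\ref{eq:inv}). Therefore $u(y)-\epsilon\le v(z)\le h_\vph(z)$, and it remains
to take the supremum over $u$.
\end{proof}

\begin{theorem}[{\cite[Thm.~7]{R}}]\label{theo:an}
Let $\Omega\ni0$ be a bounded hyperconvex domain. The extremal function of an
asymptotically analytic weight is continuous, as a map from $\Omega$ to
$[-\infty,0)$, and is asymptotically analytic. The extremal function of a weight
with analytic singularity is, in addition, tame.
\end{theorem}

\begin{proof}
Suppose first that $\vph$ has analytic singularity. Proposition~\ref{prop:osc},
applied to the pairs $(y,z)$ and $(z,y)$, shows that $h_\vph$ is continuous in
$\Omega\setminus\{0\}$. By (\ref{eq:rough}), it is finite there and tends to
$-\infty$ at $0$. So $d=d_{\vph,\Omega}$ coincides with $h_\vph$ and is a
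weight.

Let $t>0$, $f\in\cO_0$, and $|f|e^{-td}\in L^2$ near $0$. Take the number
$\delta$ that corresponds to $\epsilon=1$, and let $B$ be the ball of radius
$\delta|z|^N$ centered at a point $z\neq0$ close to the origin. Since
$d\le d(z)+1$ in $B$,
$$|f(z)|^2\le\frac1{{\rm Vol}\,B}\int_B|f|^2\,dV
\le\frac{e^{2t(d(z)+1)}}{{\rm Vol}\,B}\int_B|f|^2e^{-2td}\,dV.$$
The last integral is bounded as $z\to0$, and $d\le\alpha\log|z|+O(1)$ by
(\ref{eq:rough}). Consequently,
$$\log|f|\le t\,d-nN\log|z|+O(1)\le(t-nN/\alpha)\,d+O(1).$$
Thus $d$ is tame and, in particular, asymptotically analytic.

Now let $\psi$ be asymptotically analytic, let $q>1$, and take $\vph$ as in
(\ref{eq:aa}). By (\ref{eq:comp}),
$$\nu(u,\vph)\le\nu(u,\psi)\le q^{n-1}\nu(u,\vph),\qquad
\tau_\vph\le\tau_\psi\le q^n\tau_\vph.$$
So multiplication by $q^n$ maps each of the classes $\N_\vph$, $\N_\psi$ into
the other, and
\begin{equation}\label{eq:sand}
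q^n\,d_{\vph,\Omega}\le d_{\psi,\Omega}\le q^{-n}\,d_{\vph,\Omega}
\quad\mbox{in }\Omega.
\end{equation}
As $q\to1$, the continuous functions $\log|d_{\vph,\Omega}|$ therefore converge
to $\log|d_{\psi,\Omega}|$ uniformly in $\Omega\setminus\{0\}$. Together with
(\ref{eq:rough}), this shows that $d_{\psi,\Omega}$ is continuous. Finally, by
the first part of the proof there is a weight $\eta$ with analytic singularity
such that $q\eta+O(1)\le d_{\vph,\Omega}\le\eta+O(1)$. Then (\ref{eq:sand})
gives
$$q^{n+1}\eta+O(1)\le d_{\psi,\Omega}\le q^{-n}\eta+O(1),$$
and since $q>1$ is arbitrary, $d_{\psi,\Omega}$ is asymptotically analytic.
\end{proof}

{\it Remark.} The proof yields the explicit tameness constant $nN/\alpha$. On
the other hand, it gives no description of $d_{\vph,\Omega}$ in terms of Rees
valuations, and it does not answer the question raised in \cite[Section~7]{R}
whether $d_{\vph,\Omega}$ has analytic singularity whenever $\vph$ does.

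\begin{thebibliography}{10}

\bibitem{B}
Z. B\l ocki, Regularity of the pluricomplex Green function with several poles,
Indiana Univ. Math. J. \textbf{50} (2001), 335--351.

\bibitem{BFaJ}
S. Boucksom, C. Favre and M. Jonsson, Valuations and plurisubharmonic
singularities, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 449--494.

\bibitem{D2}
J.-P. Demailly, Regularization of closed positive currents and intersection
theory, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{D}
J.-P. Demailly, Monge--Amp\`ere operators, Lelong numbers and intersection
theory, in: Complex Analysis and Geometry (V. Ancona and A. Silva, eds.),
Plenum Press, New York, 1993, 115--193.

\bibitem{Kis}
C.O. Kiselman, Un nombre de Lelong raffin\'e, in: S\'eminaire d'Analyse Complexe
et G\'eom\'etrie 1985--87, Fac. Sci. Monastir, 1987, 61--70.

\bibitem{R4}
A. Rashkovskii, Lelong numbers with respect to regular plurisubharmonic weights,
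Results Math. \textbf{39} (2001), 320--332.

\bibitem{R7}
A. Rashkovskii, Relative types and extremal problems for plurisubharmonic
functions, Int. Math. Res. Not. \textbf{2006}, Article ID 76283.

\bibitem{R}
A. Rashkovskii, An extremal problem for generalized Lelong numbers,
arXiv:0903.0849 (2009). Statements are numbered as in that version.

\bibitem{W}
J.B. Walsh, Continuity of envelopes of plurisubharmonic functions,
J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{Za}
V.P. Zahariuta, Spaces of analytic functions and complex potential theory,
Linear Topological Spaces and Complex Analysis \textbf{1} (1994), 74--146.

\end{thebibliography}

\end{document}
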